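\documentclass[preprintnumbers,amsmath,amssymb,floatfix,nofootinbib]{revtex4}
\usepackage{slashed}
\begin{document}
\title{Limiting a heavy neutrino electric dipole moment with the electron}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Searches for weakly ionizing tracks at the LHC have been projected to reach a heavy neutrino electric dipole moment (EDM) of $10^{-17}$~e-cm. We show that existing data already go well beyond this if the neutrino is a mixture of an isosinglet and a vector-like isodoublet. Its EDM then induces an electron EDM at two loops. The effect is finite, and we calculate it for all three dimension-5 EDM operators and for arbitrary masses and mixing angle, taking the mixing to conserve parity. Barring cancellations, a mostly isodoublet neutrino which is $5-35$~GeV lighter than its charged partner must have an EDM below $(0.5-3)\times10^{-19}$~e-cm, for sample spectra with neutrino masses of $70-1000$~GeV. This is $30$ to $200$ times below the best projection for the ionization searches. For a mostly isosinglet neutrino with a $3\%$ admixture of a TeV isodoublet, the limit is $(1-2)\times10^{-18}$~e-cm for masses of $100-500$~GeV. No limit is obtained in the absence of mixing.
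\end{abstract}
\maketitle

\section{Introduction}

A new particle with a weak-scale mass could easily have been missed if it is neutral and long-lived. Such a particle can still couple to the photon through a dipole moment, and the experimental limits on this coupling are weak. Detectors built to find very faint tracks at the LHC, such as milliQan~\cite{Ball} and MoEDAL-MAPP, have renewed interest in the possibility.

Sher and Nie~\cite{SherNie} argued that a heavy Dirac neutrino could have an electric dipole moment (EDM), $eD$, of order $10^{-16}$~e-cm. Using a classical estimate of the ionization loss, Sher and Stevens~\cite{SherStevens} found that milliQan would register neutrinos with $D\gamma>8\times10^{-17}$~cm. They projected a sensitivity as good as $10^{-17}$~e-cm, for masses in the range $5-1000$~GeV. Frank {\it et al.}~\cite{Frank} considered an isodoublet at MAPP and projected $8\times10^{-17}$~e-cm, and the energy loss has recently been revisited in Ref.~\cite{Arifeen}. Missing-energy searches have also been recast~\cite{Chu,Arina}. In particular, the invisible $Z$ width limits the EDM of a light isosinglet to about $6\times10^{-17}$~e-cm. We know of no limit from LEP or the LHC below $10^{-17}$~e-cm. Direct detection is far more sensitive~\cite{Sigurdson}, but it requires a relic population, which we will not assume.

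Here we obtain a much stronger laboratory limit from the bound on the electron EDM~\cite{JILA},
\begin{equation}
|d_e|<4.1\times10^{-30}\ \textrm{e-cm}\qquad(90\%\ \textrm{C.L.}).
\label{eq:jila}
\end{equation}
Ref.~\cite{SherStevens} considered two assignments for the neutrino, an isosinglet $S$ and a member of a vector-like isodoublet $\Psi=(n,E^-)$. We include both fields, together with the Yukawa coupling that gauge invariance then allows:
\begin{eqnarray}
{\cal L}&\supset&-M\bar\Psi\Psi-M_S\bar SS-y\,(\bar\Psi\tilde HS+{\rm h.c.})\nonumber\\
&&-\frac{ie}{2c_W}\left(D_S\,\bar S\sigma^{\mu\nu}\gamma_5S+D_Y\,\bar\Psi\sigma^{\mu\nu}\gamma_5\Psi\right)B_{\mu\nu}
-\frac{ie}{2s_W}D_T\,\bar\Psi\sigma^{\mu\nu}\gamma_5\tau^i\Psi\,W^i_{\mu\nu}.
\label{eq:L}
\end{eqnarray}
Here $s_W$ and $c_W$ are the sine and cosine of the weak angle. We take $y$ to be real and the same for both chiralities, so the dipoles are the only new source of CP violation. Heavy lepton number is conserved, although a tiny violation that lets the neutrino decay would not affect our results.

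The neutral mass eigenstates $N_a$ have masses $0<m_1<m_2$, and $N_1$ is the heavy neutrino. We write $n=\sum n_aN_a$ and $S=\sum s_aN_a$, with $n_a=(\cos\theta,\sin\theta)$ and $s_a=(-\sin\theta,\cos\theta)$. Then
\begin{equation}
M=m_1\cos^2\theta+m_2\sin^2\theta,\qquad M+M_S=m_1+m_2,\qquad
\epsilon\equiv\frac{yv}{\sqrt2}=(m_2-m_1)\sin\theta\cos\theta ,
\label{eq:mix}
\end{equation}
where $v=246$~GeV. The charged lepton has mass $M$, and the neutrino has
\begin{equation}
D=D_S\sin^2\theta+(D_Y+D_T)\cos^2\theta .
\end{equation}

The idea of bounding the EDM of a heavy fermion through that of the electron has been applied to the tau~\cite{GKR,EGP,Kosnik} and to the top quark~\cite{Cirigliano,Fuyuto}. The latter works, which sum logarithms of a cutoff, are the closest to ours. The diagrams we need are of the Barr-Zee type~\cite{BarrZee}. They are known for new electroweak fermions when the CP violation lies in Yukawa couplings~\cite{GR,MS,Abe} or in dimension-5 couplings to the Higgs~\cite{Hisano,Nagata}. To our knowledge they have not been calculated for the operators of Eqn.~\ref{eq:L}.

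The two-loop calculation is given in Section~\ref{sec:edm}. In Section~\ref{sec:limits} we derive simple lower bounds on the loop function and compare the resulting limits with the reach of the LHC. Section~\ref{sec:conclusion} summarizes the results and the cases that remain open.

\section{Induced electron EDM}
\label{sec:edm}

We work to first order in the dipoles, in the electron mass and in a constant external field $F_{\mu\nu}$. Define $X$ and the real dual tensor $\tilde F$ by
\begin{equation}
X\equiv\tfrac i2\sigma^{\mu\nu}\gamma_5F_{\mu\nu}=\tfrac12\sigma^{\mu\nu}\tilde F_{\mu\nu},
\end{equation}
and let $(\tilde Fk)^\nu=\tilde F^{\nu\rho}k_\rho$. An EDM, a scalar coupling and a vector coupling appear in the Lagrangian as $-d\bar\psi X\psi$, $-\lambda\phi\bar\psi\psi$ and $g_V\bar\psi\slashed V\psi$. The heavy leptons have
\begin{equation}
d_{ab}=eD_S\,s_as_b+e(D_Y+D_T)\,n_an_b,\qquad d_E=e(D_Y-D_T).
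\end{equation}
We use the Landau gauge, in which the Goldstone bosons in $\tilde H=\left((v+h-i\phi^0)/\sqrt2,\,-\phi^-\right)$ are massless and the vector propagators are transverse.

The heavy leptons occur only in a closed loop, which contains the dipole. All of their other couplings conserve parity, so this loop is proportional to the Levi-Civita tensor. It therefore vanishes if it has two bosonic legs, or two scalar legs and one vector leg. At two loops, we are left with a triangle which joins the external photon either to two vectors or to a scalar and a vector, both of which end on the electron line. Since the two-point functions vanish, the Ward identity forces the photon to enter through $\tilde F$.

First consider two vectors, carrying momentum $k$. Only the transverse part of the triangle survives, and the only transverse tensor linear in $\tilde F$ is
\begin{equation}
T^{\mu\nu}=k^2\tilde F^{\mu\nu}+k^\mu(\tilde Fk)^\nu-k^\nu(\tilde Fk)^\mu .
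\end{equation}
This is antisymmetric and even in $k$, so Bose symmetry forbids it for $ZZ$. For $\gamma\gamma$ or $\gamma Z$, at least one photon couples to a charge. The loop is then made of $E$ alone, and it vanishes by Furry's theorem, because the dipole current is odd under C. For $WW$, an electron line of momentum $p$ supplies the factor
\begin{equation}
\frac{\gamma_\nu(\slashed p+\slashed k)\gamma_\mu T^{\mu\nu}}{(p+k)^2}
=\gamma_{\rho\mu\nu}\left[k^\rho\tilde F^{\mu\nu}+\frac{p^\rho T^{\mu\nu}-2(p\cdot k)k^\rho\tilde F^{\mu\nu}}{k^2}+O(p^2)\right],
\end{equation}
where $\gamma_{\rho\mu\nu}$ is the antisymmetrized product. The first term is odd in $k$. The second has zero angular average, since $T^{\mu\nu}$ averages to $k^2\tilde F^{\mu\nu}/2$. The triangle grows at most logarithmically with $k$, so the integral converges and the averaging is legitimate.\footnote{For a point-like vertex of this form the integral is superficially divergent, and the answer is known to depend on the regulator~\cite{Boudjema}.} Thus diagrams with two vectors do not contribute.

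Now consider a scalar and a vector. There is no diagram with an internal photon, since $E$ does not couple to the neutral scalars. The $\phi^0$ coupling is antisymmetric in the neutral leptons and cancels between the two orientations of the loop. This leaves $\phi^\pm W^\mp$ and $hZ$.

Suppose that the external photon is attached to the dipole. Let a lepton of mass $c$ absorb the vector and acquire mass $b$, pass through the dipole and acquire mass $a$, and then emit the scalar. The triangle is
\begin{equation}
i\Pi^\nu=\lambda\,d\,g_V\int\frac{d^4l}{(2\pi)^4}
\frac{{\rm Tr}\left[(\slashed l+a)X(\slashed l+b)\gamma^\nu(\slashed l-\slashed k+c)\right]}{(l^2-a^2)(l^2-b^2)\left((l-k)^2-c^2\right)} .
\end{equation}
By charge conjugation, the opposite orientation has the same value. The first two denominators combine into $\langle(l^2-w)^{-2}\rangle$, where the brackets denote the uniform average over $w$ between $a^2$ and $b^2$. Give the third denominator a Feynman parameter $x$, and set $\bar x=1-x$, $l=l'+xk$ and $Q^2=-k^2$. After averaging over the direction of $l'$, the trace is
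\begin{equation}
4i(\tilde Fk)^\nu\left[\tfrac32x\,l'^2+x^2\bar xQ^2+\bar x\,ab+xc(a-b)\right].
\end{equation}
With $\Delta=xc^2+\bar xw+x\bar xQ^2$, integration gives
\begin{equation}
i\Pi^\nu=\frac{\lambda\,d\,g_V}{4\pi^2}\,J(a,b;c)\,(\tilde Fk)^\nu,\qquad
J=\int_0^1dx\,\bar x\left\langle3x\ln\Delta+\frac{x^2\bar xQ^2+\bar x\,ab+xc(a-b)}{\Delta}\right\rangle .
\label{eq:Pi}
\end{equation}
We drop additive constants in $J$, including its logarithmic divergence. They cancel in every sum below, because $\sum s_an_a=\sum s_ad_{ab}n_b=0$. Using $x^2Q^2+w=\Delta-x\,\partial_x\Delta$ and integrating by parts, we find
\begin{equation}
J(a,b;c)=\int_0^1dx\left\langle\bar x\ln(w+t)+\frac{\bar x(ab-w)+xc(a-b)}{w+t}\right\rangle,\qquad t=xQ^2+\frac{x}{\bar x}c^2 .
\label{eq:J}
\end{equation}

The operator $D_T$ gives one more triangle. Its dipole is at the $W$ vertex, $-i\sqrt2gD_T\,\bar n\sigma^{\rho\nu}\gamma_5E\,\partial_\rho W^+_\nu$, and the photon is attached to the charge of $E$. (The accompanying contact term multiplies a scalar-tensor two-point function, which vanishes.) To first order in the field, the $E$ propagator is corrected by $\frac{ie}{4}\{\sigma^{\alpha\beta}F_{\alpha\beta},\slashed q+M\}/(q^2-M^2)^2$, where $q=l-k$. For a neutral lepton of mass $m$, the trace that is needed is
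\begin{equation}
{\rm Tr}\left[(\slashed l+m)\sigma^{\rho\nu}k_\rho\left([X,\slashed q]+2MX\right)\right]\to-8(\tilde Fk)^\nu\left[\tfrac12l'^2+x\bar xQ^2+mM\right].
\end{equation}
The result has the form of Eqn.~\ref{eq:Pi}, with $d\,J$ replaced by $-2eD_TK(m)$, where
\begin{equation}
K(m)=\int_0^1dx\,x\left[\ln\Delta+\frac{x\bar xQ^2+mM}{\Delta}\right],\qquad\Delta=xM^2+\bar xm^2+x\bar xQ^2 .
\end{equation}

We now attach the triangle to the electron, which has scalar coupling $\lambda_e$ and chiral vector couplings $g_{L,R}$. Since $\lambda_e\propto m_e$, the electron momentum can be set to zero. The amplitude for an incoming right-handed electron is
\begin{equation}
-id_e\,\bar uXP_Ru=i\lambda_e(g_L+g_R)\int\frac{d^4k}{(2\pi)^4}\frac{\bar u\gamma_\nu\slashed kP_Ru\;i\Pi^\nu}{k^2(k^2-m_\phi^2)(k^2-m_V^2)},
\end{equation}
and the mirror diagrams give the same coefficient for $P_L$. The angular average of $\gamma_\nu\slashed k(\tilde Fk)^\nu$ is $-ik^2X/2$, so
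\begin{equation}
d_e=-\frac{2\lambda_e(g_L+g_R)}{(16\pi^2)^2}\int_0^\infty\frac{Q^2dQ^2\;\sum\lambda\,d\,g_VJ}{(Q^2+m_\phi^2)(Q^2+m_V^2)} .
\end{equation}
For $\phi W$, we have $\lambda_e=\sqrt2m_e/v$, $g_L=g/\sqrt2$ and $g_R=0$, while $N_a$ couples to $E$ with $\lambda=-ys_a$ and $g_V=gn_a/\sqrt2$. For $hZ$, there are two orientations, with $\lambda_e=m_e/v$, $g_L+g_R=-g(1-4s_W^2)/2c_W$, $\lambda=(\epsilon/v)(s_an_c+n_as_c)$ and $g_V=gn_bn_c/2c_W$. The complete two-loop result is then
\begin{equation}
d_e=\kappa\,\epsilon\int_0^\infty dQ^2\left[\frac{{\cal J}_W}{Q^2+m_W^2}+\frac{\rho\,Q^2{\cal J}_Z}{(Q^2+m_Z^2)(Q^2+m_h^2)}\right],
\label{eq:master}
\end{equation}
where
\begin{eqnarray}
{\cal J}_W&=&\sum_{ab}s_ad_{ab}n_b\,J(m_a,m_b;M)+\sum_cs_cn_c\left[d_EJ(M,M;m_c)-2eD_TK(m_c)\right],\\
{\cal J}_Z&=&\sum_{abc}(s_an_c+n_as_c)\,d_{ab}\,n_bn_c\,J(m_a,m_b;m_c),\\
\kappa&=&\frac{G_F^2m_W^2m_e}{16\pi^4}=2.88\times10^{-13}\ {\rm GeV}^{-1},\qquad\rho=\frac{1-4s_W^2}{2c_W^2}\simeq0.05 .
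\end{eqnarray}

Only differences of $J$ appear in these sums. Let $\zeta=(m_1^2+m_2^2-2w)/(m_2^2-m_1^2)$, which falls linearly from $1$ to $-1$. Integrating the logarithm in Eqn.~\ref{eq:J} by parts in $w$ gives
\begin{equation}
J(m_2,m_b;c)-J(m_1,m_b;c)=\int_0^1dx\int_{m_1^2}^{m_2^2}\frac{dw}{w+t}\left[\frac{\bar xm_b+xc}{m_1+m_2}\pm\bar x\zeta\right],
\label{eq:diff}
\end{equation}
with the upper sign for $b=1$ and the lower sign for $b=2$. Exchanging the first two arguments of $J$ reverses the sign of $c$. The difference $J(M,M;m_2)-J(M,M;m_1)$ is, after $x\leftrightarrow\bar x$, the same integral with $c=M$ and with the square bracket replaced by $x$. All of the differences, including that of $K$, fall at least as fast as $\ln Q^2/Q^2$. Eqn.~\ref{eq:master} is therefore finite and needs no cutoff.

The $Q^2$ integral is now elementary. We write
\begin{equation}
\frac{d_e}{e}=\kappa\,(m_2-m_1)\sin^2\theta\cos^2\theta\,\left(D_YI_Y+D_SI_S+D_TI_T\right),
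\label{eq:de}
\end{equation}
and trade $w$ for $z=(w/x+M^2/\bar x)/m_W^2$, which equals $z_a$ at $w=m_a^2$. In terms of
\begin{equation}
f(z)=\frac{\ln z}{z-1},\qquad\omega=x+\frac{M}{m_1+m_2}+\bar x\,\zeta\cos2\theta,
\end{equation}
the $W$ contributions to the three functions are
\begin{eqnarray}
I_Y^W&=&\int_0^1dx\int_{z_1}^{z_2}dz\,f(z)\,\omega,\qquad\qquad
I_S^W=\int_0^1dx\int_{z_1}^{z_2}dz\,f(z)\,(1-\omega),\label{eq:I}\\
I_T^W&=&\int_0^1dx\left\{\int_{z_1}^{z_2}dz\,f(z)\,(\omega-4x)+\left[\frac{2(m_a-M)(\bar xm_a-xM)}{\bar x\,m_W^2}f(z_a)\right]_{a=1}^{a=2}\right\}.
\end{eqnarray}
No expansion in the heavy masses or in the mixing angle has been made.

As a check, let the isosinglet be very heavy, and define $L_2=\ln(m_2^2/m_W^2)$. Including the $Z$, the leading terms are $I_Y=\frac12(1+\rho)L_2^2$ and $I_T=-\frac12(1-\rho)L_2^2$. Here $g^2(1+\rho)=\frac32(g^2-g'^2)$ and $g^2(1-\rho)=\frac12(g^2+3g'^2)$. The same combinations follow from the known mixing of the CP-odd Higgs-gauge operators into the electron dipole~\cite{AJMT}.

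\section{Limits and Sensitivity}
\label{sec:limits}

As is usual for EDM limits, we keep one operator at a time and assume that no other source cancels its contribution. We concentrate on the hypercharge operators, as did Ref.~\cite{SherStevens}.

Suppose first that the neutrino is mostly isodoublet, so that $\cos2\theta\geq0$ and $D=D_Y\cos^2\theta$. The charged lepton is heavier than the neutrino by $\delta=M-m_1=(m_2-m_1)\sin^2\theta$. Eqn.~\ref{eq:de} becomes $d_e=\kappa\,\delta\,I_Y\,eD$, and Eqn.~\ref{eq:jila} requires
\begin{equation}
|D|<\frac{1.42\times10^{-17}\ {\rm cm}}{|I_Y|}\;\frac{\rm GeV}{\delta}.
\label{eq:limit}
\end{equation}
What is needed is thus a lower bound on $I_Y$.

The $Z$ contribution is positive. To see this, note that ${\cal J}_Z/(eD_Y\sin\theta\cos\theta)$ equals
\begin{equation}
\sum_{bc}n_b^2n_c^2\left[J(m_2,m_b;m_c)-J(m_1,m_b;m_c)\right]+\Big[\sum_{ab}n_a^2n_b^2J(m_a,m_b;c)\Big]_{c=m_1}^{c=m_2}.
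\end{equation}
The first sum is positive by Eqn.~\ref{eq:diff}, since the integral of $\zeta$ against a decreasing function is positive. In the second, the term in $J$ that is odd under $a\leftrightarrow b$ cancels, so $c$ enters only through $t$. The $t$ derivative of the integrand of $J$ is then $\bar x\langle2/(w+t)-(m_am_b+t)/(w+t)^2\rangle$. Let $R_a=(m_a^2+t)^{-1/2}$. The derivative equals $\bar xR_a^2$ for $a=b$. For $a\neq b$ it exceeds $-\bar xR_1R_2$, because $m_1m_2+t\leq1/(R_1R_2)$. The derivative of the sum is therefore at least $\bar x(n_1^2R_1-n_2^2R_2)^2\geq0$. Since $t$ increases with $c$, the second term is also nonnegative, and $I_Y\geq I_Y^W$.

We take $M\geq100$~GeV, roughly the LEP limit on a charged lepton, and define $L_E=\ln(M^2/m_W^2)$. Since $\omega\geq(x+\bar x\zeta)\cos2\theta$,
\begin{equation}
I_Y\geq\cos2\theta\int_0^1dx\,\Phi,\qquad\Phi=\int_{z_1}^{z_2}dz\,f(z)\left[1-2\bar x\,\frac{z-z_1}{z_2-z_1}\right].
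\end{equation}
The function $f$ is positive and decreasing, so $\partial\Phi/\partial z_1\leq-xf(z_1)$. We may therefore raise $z_1$ to $z_0=M^2/(x\bar xm_W^2)$, which lies between $z_1$ and $z_2$ and is greater than 4. For $z\geq z_0\geq4$ one has $(z_0-1)\ln z\geq z_0$, and so
\begin{equation}
(z-z_0)f(z)\leq\ln z-\frac{z_0}{z}=\frac{d}{dz}\left[(z-z_0)(\ln z-1)\right].
\end{equation}
Together with $f(z)\geq(\ln z)/z$, this gives
\begin{equation}
\Phi\geq\tfrac12\left(\ln^2z_2-\ln^2z_0\right)-2\bar x\,(\ln z_2-1).
\end{equation}
The right side increases with $\ln z_2$ for $\ln z_2\geq2\bar x$. Also $\ln z_2\geq L_2-\ln x\geq2\bar x$, since $L_2>1-\ln2$. We may thus replace $\ln z_2$ by $L_2-\ln x$. The $x$ integral is then $\frac12[L_2^2-(L_E+2)^2]+\frac{\pi^2}{6}-\frac32$, and dropping the positive constant leaves
\begin{equation}
I_Y\geq\tfrac12\cos2\theta\left[L_2^2-(L_E+2)^2\right].
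\label{eq:A}
\end{equation}

This is useful when the isosinglet is heavy. For a compressed spectrum, we instead drop the positive $\zeta$ term in Eqn.~\ref{eq:I}. Using $f(z)\geq(\ln z_*)/z_*$, where $z_*=m_2^2/(x\bar xm_W^2)\geq z_2$, we obtain
\begin{equation}
I_Y\geq\left(1-\frac{m_1^2}{m_2^2}\right)\left[\frac{L_2+5/3}{6}+\frac{M\,(L_2+2)}{2(m_1+m_2)}\right].
\label{eq:B}
\end{equation}
In particular, $I_Y$ has no zero for a mostly isodoublet neutrino.

\begin{table}[t]
\begin{ruledtabular}
\begin{tabular}{ccccccc}
$m_1$ & $M$ & $m_2$ & $y$ & $I_Y\geq$ & Limit on $|D|$ (cm) & Ionization threshold (cm)\\ \hline
70 & 105 & 1000 & 1.02 & 8.7 & $4.7\times10^{-20}$ & $8.0\times10^{-19}$\\
100 & 105 & 1000 & 0.38 & 9.3 & $3.1\times10^{-19}$ & $1.1\times10^{-18}$\\
200 & 210 & 2000 & 0.77 & 12.8 & $1.2\times10^{-19}$ & $2.3\times10^{-18}$\\
500 & 510 & 3000 & 0.91 & 9.9 & $1.5\times10^{-19}$ & $5.7\times10^{-18}$\\
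1000 & 1005 & 5000 & 0.81 & 9.2 & $3.1\times10^{-19}$ & $1.1\times10^{-17}$\\
1000 & 1100 & 1200 & 0.57 & 0.92 & $1.6\times10^{-19}$ & $1.1\times10^{-17}$
\end{tabular}
\end{ruledtabular}
\caption{Two-loop 90\% C.L. limits for the operator $D_Y$, with masses in GeV. The first five rows use Eqn.~\ref{eq:A}, and the last, which has maximal mixing, uses Eqn.~\ref{eq:B}. The final column is Eqn.~\ref{eq:floor}. The spectra are illustrative and have not been tested against other searches.}
\label{tab:limits}
\end{table}

How does this compare with the LHC? The limits in Table~\ref{tab:limits} are $30-200$ times below the best milliQan projection~\cite{SherStevens}, and $250-1700$ times below that for MAPP~\cite{Frank}. Those projections used different production cross sections, but this dependence can be removed. A neutrino made at the LHC has $\gamma<7~{\rm TeV}/m_1$, so the detection criterion of Ref.~\cite{SherStevens} can only be met if
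\begin{equation}
|D|>1.14\times10^{-18}\ {\rm cm}\;\frac{m_1}{100\ {\rm GeV}},
\label{eq:floor}
\end{equation}
whatever the cross section and luminosity. Every limit in the table is below this threshold. For a heavy isosinglet, the leading logarithm of $|I_T|$ is within $10\%$ of that of $I_Y$, so the $SU(2)$ operator is similarly constrained.

Now suppose that the neutrino is mostly isosinglet, with $D=D_S\sin^2\theta$ and a small isodoublet probability $P=\cos^2\theta$. To leading order in $P$, we have $m_2=M$, ${\cal J}_Z={\cal J}_W$ and
\begin{equation}
d_e=\kappa\,P\,(M-m_1)\,I_S\,eD .
\end{equation}
Let $r=m_1/M$ and $z=z_2A$, so that $1-\omega=(1+r-2A)/(1-r^2)$. For $M\gg m_h$ we can replace $f(z)$ by $(\ln z)/z$, and Eqn.~\ref{eq:I} becomes
\begin{equation}
I_S^W=\int_0^1dx\int_{x+\bar xr^2}^1\frac{dA}{A}\,\frac{1+r-2A}{1-r^2}\left[L_E+\ln\frac{A}{x\bar x}\right]=j_1(r)L_E+j_0(r),
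\end{equation}
where
\begin{eqnarray}
j_1&=&\frac{r\,(1-r^2+2r\ln r)}{(1-r)(1-r^2)},\\
j_0&=&\frac{3+6r+r^2}{2(1-r^2)}+\frac{2r^2(1+r-r^2)\ln r}{(1-r^2)^2}-\frac{(1+r^2)\,{\rm Li}_2(1-r^2)}{(1-r)(1-r^2)} .
\end{eqnarray}
By partial fractions, the $Z$ adds $\rho\,(j_1L_Z+j_0)$, with $L_Z=[m_h^2\ln(M^2/m_h^2)-m_Z^2\ln(M^2/m_Z^2)]/(m_h^2-m_Z^2)$. For $M=1$~TeV and $m_1=100$, $200$ and $500$~GeV, one finds $I_S=0.28$, $0.48$ and $0.54$. The corresponding limits are
\begin{equation}
|D|<\frac{(5.7,\ 3.7,\ 5.3)\times10^{-20}\ {\rm cm}}{P}.
\end{equation}
These improve on $10^{-17}$~e-cm once $P$ exceeds $0.6\%$. For $P=3\%$, which requires $y<0.9$, they are $(1-2)\times10^{-18}$~e-cm. Unlike $I_Y$, the function $I_S$ changes sign. For $M=1$~TeV the limit is lost near $m_1=27$~GeV, where the $Z$ width still applies.

These limits are obtained at two-loop order, with dipoles that are point-like up to the mass $m_2$. If the dipoles are generated at a lower scale, that scale replaces $m_2$ in the logarithms and the result is only an estimate. The known QED running of a dipole below the weak scale~\cite{Degrassi} would weaken the limits by about $10\%$. There are also three-loop terms that survive at $\delta=0$, which we have not calculated. The light-by-light term~\cite{GKR,EGP} is of order $(\alpha/\pi)^3(m_e/M)\,eD$. This corresponds to $\delta I_Y$ below a GeV, whereas $\delta I_Y>45$~GeV throughout the table.

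\section{Conclusion}
\label{sec:conclusion}

A precise measurement on a familiar particle can reveal more about a heavy one than a direct search does. We have calculated the electron EDM induced by the EDM of a heavy neutrino with singlet-doublet mixing, and found a finite two-loop result. For a mostly isodoublet neutrino whose charged partner is heavier by several GeV, the present limit is near $10^{-19}$~e-cm. This is two orders of magnitude beyond the projected sensitivity of the ionization searches, and it does not depend on the neutrino reaching a detector or on its cosmic abundance.

The argument does not cover every case. For an unmixed isodoublet the effect begins at three loops. For an unmixed isosinglet, the dipole is invariant under CP combined with $S\to S^c$, so by itself it induces no electron EDM at any order. We do not improve on earlier work in these two cases. We have also not treated unequal left- and right-handed Yukawa couplings, which would be needed to describe the chiral $Z$ coupling used in Ref.~\cite{Frank}. Finally, any indirect limit can be evaded by a cancellation among sources of CP violation.

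The ACME III experiment aims to improve on Eqn.~\ref{eq:jila} by a factor of ten~\cite{ACME}, and all of our limits would improve in proportion. If an LHC signal were instead attributed to a neutrino EDM, Eqn.~\ref{eq:de} would require either very small mixing or a cancellation.

\end{document}
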